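\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\numberwithin{equation}{section}

\title[Toric Fano manifolds with quadratic cohomology]{Cohomological rigidity of toric Fano manifolds with quadratic cohomology rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a toric Fano manifold whose integral cohomology ring is defined by quadratic relations. Equivalently, the fan of $X$ is flag, or all fibres of the extremal contractions of $X$ have dimension at most one. We prove that every isomorphism from the cohomology ring of $X$ to that of a toric Fano manifold is induced by a diffeomorphism. This solves the cohomological rigidity problem for these manifolds in every dimension, and in its strong form. The Fano assumption cannot be omitted. We show that $X$ is a bundle of products of del Pezzo surfaces over a Bott manifold. Ring isomorphisms need not respect this bundle, so we replace it by a decomposition of the moment-angle manifold that is determined by the quadratic relations and their linear syzygies.
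\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A toric manifold is a smooth complete complex toric variety. It is Fano if its anticanonical class is ample. Masuda and Suh~\cite{MS08} asked whether toric manifolds are classified topologically by their integral cohomology rings. Fu, Gong, Ivanov and Li~\cite{FGIL26} have shown that they are not, even up to homotopy equivalence. Higashitani, Kurimoto and Masuda~\cite{HKM22} studied the corresponding problem for Fano manifolds: are two toric Fano manifolds with isomorphic integral cohomology rings diffeomorphic? Its strong form asks for a diffeomorphism inducing a prescribed isomorphism.

The answer is known to be affirmative in complex dimension $n\le4$ and for Picard number at least $2n-2$~\cite{HKM22,Choi26}. It is also affirmative for several kinds of towers of projective bundles: Fano Bott manifolds~\cite{HK22}, generalized Bott manifolds of height two~\cite{CMS10}, and Fano generalized Bott manifolds with no $\CP^1$-stage~\cite{HT26}. For Bott manifolds the strong form holds~\cite{CHJ25}. Cho~\cite{Cho26} proved that an isomorphism between the cohomology rings of toric Fano manifolds comes from an isomorphism of varieties if it is assumed to preserve the total Chern class.

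We solve the strong form of the problem for all toric Fano manifolds with quadratic cohomology. Cohomology has integer coefficients, and ring isomorphisms are graded. We call $H^*(X)$ \emph{quadratic} if the kernel of $\Sym H^2(X)\to H^*(X)$ is generated by elements of $\Sym^2H^2(X)$.

\begin{theorem*}[Proposition~\ref{prop:structure}, Theorem~\ref{thm:main}]
For a toric Fano manifold $X$, the following conditions are equivalent:
\begin{enumerate}
\item the ring $H^*(X)$ is quadratic;
\item the fan of $X$ is flag;
\item all fibres of the contractions of extremal rays of $X$ have dimension at most one.
\end{enumerate}
If they hold and $X'$ is any toric Fano manifold, then every ring isomorphism $H^*(X')\to H^*(X)$ is induced by a diffeomorphism $X\to X'$.
\end{theorem*}

In complex dimension $n$, these manifolds have Picard number between $n$ and $2n$. Those of Picard number $n$ are the Fano Bott manifolds, and none of the others is a tower of projective bundles. The toric fourfolds of~\cite{FGIL26} have flag fans, so the rigidity assertion is false without the Fano assumption. We do not settle the problem for toric Fano manifolds whose rings need relations of higher degree.

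The proof reduces the theorem to known realization results for Bott manifolds~\cite{CHJ25}, rational surfaces~\cite{Wal64}, circle actions on $4$-manifolds~\cite{HKT24} and $6$-manifolds~\cite{Jup73,Zhu00}. We first show that $X$ fibres over a Bott manifold with fibre a product of del Pezzo surfaces. The difficulty is that the cohomology ring does not determine the subring of the base. We isolate the $\CP^1$-factors of the base that are responsible for this and move them into the fibre. The new decomposition is determined by the ring. The moved factors are then handled by a computation of the first Pontryagin class and by a quaternionic twist along a strong zero-product pair in the sense of~\cite{FGIL26}.

Section~\ref{sec:pairs} describes the fans, and Section~\ref{sec:quadrics} recovers the decomposition from the ring. Section~\ref{sec:ma} collects the tools for constructing equivariant diffeomorphisms. The rigidity theorem is proved in Section~\ref{sec:rigidity}. Section~\ref{sec:examples} contains examples.

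\section{Primitive pairs}\label{sec:pairs}

This section determines the fans of toric Fano manifolds with quadratic cohomology.

Let $X$ be a toric Fano manifold of complex dimension $n$. Write $V$ for the set of primitive ray generators of its fan, and $K$ for the underlying simplicial $(n-1)$-sphere on $V$. A \emph{primitive collection} is a minimal non-face of $K$, and a \emph{primitive pair} is a primitive collection with two elements. The fan is \emph{flag} if all primitive collections are pairs.

The group $H_2(X)$ is the group of integral linear relations among the elements of $V$. The divisor class $D_v\in H=H^2(X)$ assigns to a relation the coefficient of $v$. We have
\[
H^*(X)=\Sym(H)/I,\qquad
I=\Big\langle \prod_{v\in P}D_v \ \Big|\ P \text{ a primitive collection}\Big\rangle .
\]
Rationally, this is the quotient of the Cohen--Macaulay face ring $\Q[K]$ by a regular sequence of linear forms; see~\cite{BP15}. The minimal free resolution of $\Q[K]$ therefore reduces to a minimal free resolution of $H^*(X;\Q)$ over $\Sym(H_\Q)$. In particular, the displayed products are minimal generators of $I_\Q$.

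We use the following facts from~\cite{Rei83,Bat91,Cas03a}; see also~\cite[\S2]{Cho26}.
\begin{enumerate}
\item[(R1)] Each extremal ray is generated by the relation attached to a primitive collection $P$. The nontrivial fibres of its contraction have dimension $|P|-1$.
\item[(R2)] The relation attached to a primitive pair $\{x,y\}$ is $x+y=0$ or $x+y=z$ with $z\in V$.
\item[(R3)] In the second case the relation is extremal. Consequently, if a face $\tau$ contains $z$ but neither $x$ nor $y$, then $\tau\cup\{x\}$ and $\tau\cup\{y\}$ are faces.
\end{enumerate}

\begin{notation}
Let $\Gamma$ be the graph on $V$ whose edges are the primitive pairs. The word \emph{neighbour} always refers to $\Gamma$.
\end{notation}

The next lemma is a form of Casagrande's description of primitive pairs~\cite[\S3]{Cas03b}. We include a proof.

\begin{lemma}\label{lem:planes}
The graph $\Gamma$ has the following properties.
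\begin{enumerate}
\item Let $y,y'$ be distinct neighbours of $x$, with $z=x+y\ne0$. Then $z$ is a neighbour of $y'$, and $y'\in\{-x,-z\}$.
\item A component with at least three vertices spans a plane. It contains $x+y$ for each of its edges $\{x,y\}$ with $x+y\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the set $\{x,z\}$ is a face by (R3), so $y'\ne z$. If $\{z,y'\}$ were a face, then so would be $\{x,z,y'\}$, which is impossible. This proves the first assertion.

Suppose that $z'=x+y'$ and $w=z+y'$ are both nonzero. The first assertion, applied to these two relations, shows that $\{z',y\}$ and $\{w,x\}$ are primitive pairs. Moreover $z'+y=w$. By (R3) for $z+y'=w$, the set $\{w,z\}$ is a face. By (R3) for $z'+y=w$, so is $\{w,z,z'\}$. Thus $w+x=z+z'$ lies in the interior of a two-dimensional cone, contrary to (R2).

For (2), call a vertex \emph{inner} if it has at least two neighbours. An inner vertex $x$ has a neighbour $y\neq-x$. By (1), all its neighbours lie in the plane $\Pi_x$ spanned by $x$ and $y$. Let $y'$ be an inner neighbour of $x$. If $y'\ne-x$, then $x$ and $y'$ span both $\Pi_x$ and $\Pi_{y'}$. If $y'=-x$, then $x+y$ is a neighbour of $y'$, and again $\Pi_x=\Pi_{y'}$. The inner vertices of the component form a connected subgraph which meets every edge. Hence the component spans a plane. Applying (1) at an inner endpoint of an edge gives the last assertion.
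\end{proof}

\begin{proposition}\label{prop:structure}
The following conditions are equivalent:
\begin{enumerate}
\item $H^*(X)$ is quadratic;
\item the fan of $X$ is flag;
\item all fibres of the contractions of extremal rays have dimension at most one;
\item $K$ is a join of $0$-spheres, pentagons and hexagons, and the cones over each of these polygons form the fan of a del Pezzo surface in a plane.
\end{enumerate}
\end{proposition}

\begin{proof}
The description of the minimal generators of $I_\Q$ gives $(1)\Leftrightarrow(2)$. The implication $(4)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(3)$ follows from (R1).

Assume (3). For a component $\gamma$ of $\Gamma$, put $d_\gamma=1$ if $|\gamma|\le2$ and $d_\gamma=2$ otherwise. By Lemma~\ref{lem:planes}, the relations of the primitive pairs in $\gamma$ span a space of dimension at most $|\gamma|-d_\gamma$. By (R1), the relations of all primitive pairs span $H_2(X;\Q)$, which has dimension $|V|-n$. Hence $n\geq\sum d_\gamma$.

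The full subcomplex $K_\gamma$ has dimension at most $d_\gamma-1$, and the $(n-1)$-sphere $K$ lies in the join of the $K_\gamma$. It follows that $n=\sum d_\gamma$ and that $\widetilde H_{d_\gamma-1}(K_\gamma;\Q)\ne0$ for every $\gamma$. This excludes $|\gamma|=1$. If $|\gamma|=2$, then $K_\gamma$ is a $0$-sphere. If $|\gamma|\ge3$, then $K_\gamma$ embeds in the circle of directions of a plane, so it is the whole circle. The join is thus an $(n-1)$-sphere, and it equals $K$.

Each planar fan so obtained is smooth, and it is Fano by (R2). It has at least five rays because $\gamma$ is connected, and a smooth toric del Pezzo surface has at most six.
\end{proof}

\section{Quadratic relations}\label{sec:quadrics}

From now on $X$ satisfies the conditions of Proposition~\ref{prop:structure}. We write down its cohomology ring and find the parts of this description that every ring isomorphism preserves.

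\begin{notation}
Let $P_a\subset V$ be the vertex sets of the polygons, and let $S_a$ be the corresponding surfaces. Let $\{p_c,q_c\}$ be the $0$-spheres, and put $r_c=p_c+q_c\in V\cup\{0\}$. We say that $d$ is a \emph{child} of $c$ if $r_d\in\{p_c,q_c\}$, and that $d$ is \emph{attached} to $a$ if $r_d\in P_a$.
\end{notation}

The child relation has no cycles. Indeed, along a cycle $c_1,\dots,c_k$ we could name the vertices so that $r_{c_i}=p_{c_{i+1}}$. Summing would give $\sum q_{c_i}=0$, although these vectors span a cone.

Given an integral relation among the elements of $V$, we can therefore remove the $q_c$ from it, children first, by subtracting unique multiples of the relations $p_c+q_c-r_c=0$. The vectors $p_c$, together with the vertices of one side of each polygon, form a lattice basis. So what remains is a sum of relations within the individual polygons. Dually,
\begin{equation}\label{eq:H}
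H=\bigoplus_aH^2(S_a)\oplus\bigoplus_c\Z y_c ,
\end{equation}
where $y_c$ is dual to the relation $p_c+q_c-r_c=0$. Put $n_v=\sum_{r_d=v}y_d$, and let $\overline D_v$ denote the divisor classes of the surfaces. Then
\begin{equation}\label{eq:D}
D_v=y_c-n_v\quad(v\in\{p_c,q_c\}),\qquad
D_v=\overline D_v-n_v\quad(v\in P_a).
\end{equation}

\begin{notation}
Let $U_a\subset H$ be the subgroup generated by the $D_v$ with $v\in P_a$. Let $\Theta_a$ be the kernel of the projection $U_a\to H^2(S_a)$, and let $t_a$ be its rank.
\end{notation}

If $M_a$ is the character lattice of $S_a$, then $\Theta_a$ consists of the classes
\begin{equation}\label{eq:Theta}
\sum_{v\in P_a}\langle m,v\rangle D_v=-\sum_{r_d\in P_a}\langle m,r_d\rangle y_d,\qquad m\in M_a .
\end{equation}
Thus $t_a\le2$ is the dimension of the span of the vectors $r_d\in P_a$. In a suitable basis $P_a\subset\{\pm e_1,\pm e_2,\pm(e_1+e_2)\}$, so any two non-parallel elements of $P_a$ form a basis. It follows that $\Theta_a$ is saturated in $H$. Since $U_a\to H^2(S_a)$ is onto, $U_a$ is saturated too. Different $U_a$ involve disjoint sets of summands of~\eqref{eq:H}, so their sum $U$ is direct.

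\begin{definition}
An index $c$ is \emph{special} if it has no children and $y_c\in U_a$ for some $a$. In that case $c$ is attached to $a$ and $y_c\in\Theta_a$. All other indices are \emph{ordinary}.
\end{definition}

\begin{notation}
Let $H_0$ be the subgroup generated by the $y_c$ with $c$ ordinary. Let $s_a\le t_a$ be the number of special indices attached to $a$. Put $Q=I_\Q\cap\Sym^2H_\Q$ and $f_c=D_{p_c}D_{q_c}$. Let $J_a\subset Q$ be spanned by the products $D_uD_v$ over the primitive pairs in $P_a$. Let $Q_a$ be spanned by $J_a$ and the quadrics $f_c=y_c^2$ with $c$ special and attached to $a$.
\end{notation}

Let $X'$ be another toric Fano manifold, and identify $H^*(X')$ with $H^*(X)$ by a ring isomorphism. Then $X'$ also satisfies the conditions of Proposition~\ref{prop:structure}. We mark its data with a prime; thus $H'=H$ and $Q'=Q$.

\begin{proposition}\label{prop:intrinsic}
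The polygons of $X$ and $X'$ can be matched so that
\[
J_a=J_a',\qquad U_a=U_a',\qquad Q_a=Q_a'
\]
for every $a$. In particular $|P_a|=|P'_a|$, $t_a=t'_a$ and $s_a=s_a'$. Moreover, $H_0=H_0'$.
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the kernel of the multiplication $H_\Q\otimes Q\to\Sym^3H_\Q$. By the comparison of resolutions in Section~\ref{sec:pairs}, it is spanned by the tensors
\begin{equation}\label{eq:syzygy}
D_w\otimes D_uD_v-D_v\otimes D_uD_w ,
\end{equation}
where $v,w$ are distinct neighbours of $u$. Hence $\mathcal R=\bigoplus\mathcal R_a$ with $\mathcal R_a\subset (U_a)_\Q\otimes J_a$. The sums of the $U_a$ and of the $J_a$ are both direct, so the rank of a tensor in $\mathcal R$ is the sum of the ranks of its components. A nonzero component has rank at least two, because $\Sym H_\Q$ is a domain.

A tensor~\eqref{eq:syzygy} formed for $X'$ has rank two. It therefore lies in a single $\mathcal R_a$, and its two quadrics lie in $J_a$. The graph $\Gamma'$ is connected on each polygon, so each $J'_b$ lies in some $J_a$. By symmetry, we obtain a matching with $J_a=J_a'$. The space $(U_a)_\Q$ is spanned by the first derivatives of the elements of $J_a$. Since $U_a$ and $U'_a$ are saturated, they are equal.

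Now regard $\Sym H_\Q$ as the ring of polynomials on $H_2(X;\Q)$, and consider derivatives $\partial_\xi$ along vectors $\xi$ in the annihilator $U^\perp$ of $U$. They vanish on every $Q_a$. Let $c$ be ordinary and put
\[
\ell_c=D_{p_c}+D_{q_c}=2y_c-\sum_{d\text{ a child of }c}y_d .
\]
Then $\ell_c\notin U_\Q$. If $c$ has a child $d$, this holds because elements of $U$ have no $y_d$-component. Otherwise it holds because $c$ is not special. By~\eqref{eq:D},
\begin{equation}\label{eq:derivative}
\partial_\xi f_c=\xi(\ell_c)\,y_c+(\text{a combination of the } y_d \text{ with } d \text{ a child of } c),
\end{equation}
and $\xi(\ell_c)\ne0$ for some $\xi\in U^\perp$. Children are always ordinary. Induction along the child relation now shows that
\[
(H_0)_\Q=\operatorname{span}\{\partial_\xi f\mid f\in Q,\ \xi\in U^\perp\}.
\]
The right-hand side is the same for $X'$, so $H_0=H_0'$.

It remains to see that $Q_a=Q\cap\Sym^2(U_a)_\Q$. Write an element of the intersection as $g+\sum\lambda_cf_c$, where $g\in\bigoplus_bQ_b$ and $c$ runs over the ordinary indices. If some coefficient is nonzero, choose $c$ with $\lambda_c\ne0$ which is not a child of another such index. By~\eqref{eq:derivative}, the derivative along a suitable $\xi\in U^\perp$ has a nonzero $y_c$-component, a contradiction. So the element equals $g$, and it lies in $Q_a$ because the sum of the $U_b$ is direct.

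Finally, $\dim J_a$ is $5$ for a pentagon and $9$ for a hexagon, the rank of $U_a$ is $|P_a|-2+t_a$, and $\dim Q_a/J_a=s_a$.
\end{proof}

\section{Moment-angle manifolds}\label{sec:ma}

Here we turn Proposition~\ref{prop:intrinsic} into a product decomposition, and state the results that will be applied to the factors.

\begin{notation}
For a lattice $L$, put $T_L=\Hom(L,S^1)$. For $t\in T_L$ and $\alpha\in L$, write $t^\alpha=t(\alpha)$.
\end{notation}

The moment-angle manifold $\cZ$ of a simple polytope is a smooth intersection of real quadrics in $\C^V$, where $V$ indexes the facets. Its equations involve only the $|z_v|^2$, and the vanishing coordinates of any point form a face of the dual complex $K$. Its $(S^1)^V$-equivariant diffeomorphism type depends only on $K$~\cite[Theorem~4.1]{BM06}. For the moment polytope of $X$, the torus $T_H$ acts freely on $\cZ$ with weights $D_v$, and the quotient is $X$; see~\cite{BP15}.

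By Proposition~\ref{prop:structure}, $\cZ$ is equivariantly diffeomorphic to $\prod_a\cZ_a\times\prod_cS^3_c$. Here $\cZ_a\subset\C^{P_a}$ belongs to the polygon, and $S^3_c\subset\C^2$ has weights $D_{p_c},D_{q_c}$. We group the factors as
\begin{equation}\label{eq:product}
\cZ\cong Y_0\times\prod_aY_a,\qquad
Y_0=\prod_{c\text{ ordinary}}S^3_c,\qquad
Y_a=\cZ_a\times\prod_{\substack{c\text{ special}\\ r_c\in P_a}}S^3_c .
\end{equation}
The torus $T_H$ acts on $Y_0$ through $T_{H_0}$, and on $Y_a$ through $T_{U_a}$.

\begin{lemma}\label{lem:lift}
Let $\Theta\subset L$ be a saturated sublattice, possibly zero. Let $Y,Y'$ be closed $T_L$-manifolds on which $T_{L/\Theta}$ acts freely, with quotients $S,S'$. Suppose that a $T_\Theta$-equivariant diffeomorphism $S\to S'$ is compatible with the characteristic homomorphisms
\[
L\to H^2_{T_L}(Y)=H^2_{T_\Theta}(S),\qquad L\to H^2_{T_L}(Y')=H^2_{T_\Theta}(S').
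\]
Then it lifts to a $T_L$-equivariant diffeomorphism $Y\to Y'$.
\end{lemma}

\begin{proof}
Write $L=\Theta\oplus L_1$. Then $Y\to S$ is a fibre product of $T_\Theta$-equivariant circle bundles, whose equivariant Chern classes are the images of a basis of $L_1$. The same holds for $Y'$. Such bundles are classified by their equivariant Chern classes~\cite{HY76}.
\end{proof}

A pair of degree two classes $(\alpha,\beta)$ is a strong zero-product pair when the sum of the corresponding line bundles has a nowhere-zero section~\cite[\S2]{FGIL26}. The hypothesis of the next lemma is the equivariant form of this condition for the pair $(y'+y,\,y'-y)$. For $y\in L$, let $S^3(y)$ be the unit sphere of $\C^2$, with $T_L$ acting by the weight $y$ on both coordinates.

\begin{lemma}\label{lem:twist}
Let $Y$ be a $T_L$-manifold and let $y,y'\in L$. Suppose that there are smooth functions $\sigma_\pm\colon Y\to\C$ without common zeros such that $\sigma_\pm(tz)=t^{y'\pm y}\sigma_\pm(z)$. Then $Y\times S^3(y)$ and $Y\times S^3(y')$ are $T_L$-equivariantly diffeomorphic over $Y$.
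\end{lemma}

\begin{proof}
Identify $\C^2$ with the quaternions $\C\oplus\C\mathbf j$, with complex scalars acting on the left. The function $g=\sigma_-+\sigma_+\mathbf j$ is nowhere zero and satisfies $g(tz)=t^{y'}g(z)\,t^{-y}$. The required map is $(z,q)\mapsto(z,\,g(z)q/|g(z)|)$.
\end{proof}

\begin{theorem}\label{thm:known}
The following realization results hold.
\begin{enumerate}
\item \cite{CHJ25} Every isomorphism between the cohomology rings of two Bott manifolds is induced by a diffeomorphism.
\item \cite{Wal64} For $k\le9$, every automorphism of the intersection form of $\CP^2\#k\overline{\CP}{}^2$ is induced by a diffeomorphism.
\item \cite{HKT24} Let $S,S'$ be closed connected symplectic $4$-manifolds with effective Hamiltonian circle actions. Every isomorphism of $H^*(BS^1)$-algebras $H^*_{S^1}(S')\to H^*_{S^1}(S)$ is induced by an equivariant diffeomorphism.
\item \cite{Jup73,Zhu00} Let $W,W'$ be closed simply connected smooth $6$-manifolds with torsion-free cohomology and $H^3=0$. Every ring isomorphism $H^*(W')\to H^*(W)$ preserving $w_2$ and $p_1$ is induced by a diffeomorphism.
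\end{enumerate}
\end{theorem}

\section{Cohomological rigidity}\label{sec:rigidity}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be toric Fano manifolds, and suppose that $H^*(X)$ is quadratic. Then every ring isomorphism $H^*(X')\to H^*(X)$ is induced by a diffeomorphism $X\to X'$.
\end{theorem}

We identify the two rings by the given isomorphism and match the polygons as in Proposition~\ref{prop:intrinsic}. The factors in~\eqref{eq:product} are treated one at a time.

\begin{lemma}\label{lem:base}
The manifolds $Y_0$ and $Y_0'$ are $T_{H_0}$-equivariantly diffeomorphic.
\end{lemma}

\begin{proof}
The weights~\eqref{eq:D} are triangular, so $T_{H_0}$ acts freely and $B=Y_0/T_{H_0}$ is a Bott manifold with $H^2(B)=H_0$. The projection $X\to B$ is a fibre bundle. Its fibre is the toric manifold whose rays are those of the polygons and of the special pairs. Base and fibre have only even cohomology, so $H^*(B)\to H^*(X)$ is injective. Thus $H^*(B)$ is the subring generated by $H_0$. Since $H_0=H'_0$, we have $H^*(B)=H^*(B')$. Apply Theorem~\ref{thm:known}(1) and Lemma~\ref{lem:lift}.
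\end{proof}

Fix a polygon $a$. The quotient of $\cZ_a$ by $T_{U_a/\Theta_a}$ is $S_a$. By~\eqref{eq:Theta}, the group $G=T_{\Theta_a}$ acts on it as the subtorus generated by the vectors $r_d\in P_a$. The standard presentation of equivariant cohomology gives
\[
A:=H^*_G(S_a)=\Sym(U_a)\big/\big\langle D_uD_v\mid \{u,v\}\subset P_a\text{ a primitive pair}\big\rangle .
\]
This ring is free over $H^*(BG)$, hence torsion-free. Its defining ideal is therefore determined by $J_a$. So $A=A'$ as quotients of $\Sym(U_a)$, although $\Theta_a$ and $\Theta_a'$ may differ.

\begin{lemma}\label{lem:easy}
If $t_a\le1$ and $s_a=0$, then $Y_a$ and $Y'_a$ are $T_{U_a}$-equivariantly diffeomorphic.
\end{lemma}

\begin{proof}
Here $Y_a=\cZ_a$. If $t_a=0$, the equality $A=A'$ is a ring isomorphism between the cohomology rings of two isomorphic del Pezzo surfaces. Their signature is nonzero, so it preserves the intersection form. It is realized by Theorem~\ref{thm:known}(2).

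Let $t_a=1$. All indices attached to $a$ are ordinary, so $\Theta_a=U_a\cap H_0=\Theta'_a$. Hence $G=G'$, and $A=A'$ as algebras over $H^*(BG)=\Sym(\Theta_a)$. This isomorphism is realized by Theorem~\ref{thm:known}(3). In both cases Lemma~\ref{lem:lift} completes the proof.
\end{proof}

\begin{lemma}\label{lem:threefold}
If $t_a=s_a=1$, then $Y_a$ and $Y'_a$ are $T_{U_a}$-equivariantly diffeomorphic.
\end{lemma}

\begin{proof}
Let $c$ be the special index and put $y=y_c$, so that $\Theta_a=\Z y$. The torus $T_{U_a}$ acts freely on $Y_a$. The quotient $W=S^3\times_GS_a$ is a toric threefold with
\[
H^*(W)=A/\langle y^2\rangle,\qquad p_1(W)=\pi+2y^2=\pi,\qquad\text{where }\pi=\sum_{v\in P_a}D_v^2 .
\]
Since $Q_a=Q_a'$ and the rings are torsion-free, $H^*(W)=H^*(W')$. These rings are generated in degree two, so they determine the Steenrod squares, and $w_2(W)=w_2(W')$ by Wu's formula. By Theorem~\ref{thm:known}(4) and Lemma~\ref{lem:lift}, it suffices to prove that $\pi$ is determined by the graded ring $A$.

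The circle $G$ is generated by $r_c\in P_a$, so all its weights on $S_a$ are $0$ or $\pm1$. A fixed component $F$ is a point or an invariant curve. Accordingly, $A_F=H^*_G(F)$ is $\Z[y]$ or $\Z[y,h]/\langle h^2\rangle$. Each restriction $A\to A_F$ is onto, and $A\to\prod_FA_F$ is injective. The kernels of the restrictions are primary ideals. Their radicals are pairwise incomparable, since the equivariant class of $F$ is not nilpotent on $F$ and vanishes on the other components. By uniqueness of a primary decomposition without embedded primes, $A$ determines the set of quotients $A\to A_F$. We describe $\pi$ in each of them.

If $F$ is a point, two of the $D_v$ restrict to $\pm y$ and the others to zero. So $\pi|_F$ is twice the square of either generator of the degree two part of $A_F$.

Let $F$ be the curve of a ray $v$. The two adjacent divisors restrict to $h$, and those disjoint from $F$ restrict to zero. So $\pi|_F=D_v^2|_F$. We claim that $D_v$ generates the group of degree two classes in $A$ that vanish on all fixed components other than $F$. It belongs to this group, and $D_v|_F=\pm y+eh$ for some $e\in\Z$. Given another such class $\alpha$, we may subtract a multiple of $D_v$ and assume $\alpha|_F=kh$. The localization formula gives
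\[
0=\int_{S_a}\alpha=\int_F\frac{kh}{\pm y+eh}=\pm\frac ky .
\]
Thus $k=0$ and $\alpha=0$. The claim follows, and $A$ determines $D_v^2$. Hence $A$ determines every $\pi|_F$, and therefore $\pi$.
\end{proof}

\begin{lemma}\label{lem:ranktwo}
If $t_a=2$, then $Y_a$ and $Y'_a$ are $T_{U_a}$-equivariantly diffeomorphic.
\end{lemma}

\begin{proof}
Now the $D_v$ with $v\in P_a$ form a basis of $U_a$, and $A$ is the face ring of the polygon. As in~\cite{Mas08}, this basis can be recovered up to signs. Indeed, the zero set of $J_a$ in $\Hom(U_a,\C)$ is the union of the coordinate planes indexed by the sides of the polygon, and the nonzero intersections of two such planes are the coordinate axes. So the two polygons can be identified combinatorially in such a way that $D'_v=\pm D_v$. Take an $(S^1)^{P_a}$-equivariant diffeomorphism $\cZ_a\to\cZ'_a$, and conjugate the coordinates that carry a minus sign. The result is $T_{U_a}$-equivariant.

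It remains to match the spheres $S^3(y_c)$ of the special indices. For a side $\{u,v\}$, the restriction $A\to\Z[D_u,D_v]$ maps both $\Theta_a$ and $\Theta'_a$ isomorphically onto the group of linear forms. Let $y'$ be the class of a special index of $X'$ attached to $a$. Since $Q_a=Q'_a$, we have $y'^2=\sum\lambda_cy_c^2$ in $A_\Q$, where $c$ runs over the special indices attached to $a$. Restrict this equation to a side. The $y_c$ become independent primitive linear forms, and $y'$ becomes a primitive linear form. Hence exactly one $\lambda_c$ is nonzero, and it equals $1$. This defines a bijection between the special indices of $X$ and $X'$ attached to $a$. Corresponding classes satisfy
\[
(y'+y)(y'-y)=0\quad\text{in }A .
\]

Write $y'\pm y=\sum k^\pm_vD_v$. Since $\Z[D_u,D_v]$ is a domain, on each side of the polygon one of the two functions $k^\pm$ vanishes at both vertices. Define
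\[
\sigma_\pm(z)=\prod_{k_v^\pm>0}z_v^{\,k^\pm_v}\prod_{k_v^\pm<0}\bar z_v^{\,-k^\pm_v},\qquad z\in\cZ_a .
\]
These functions have weights $y'\pm y$. The vanishing coordinates of a point of $\cZ_a$ lie in a single side, so $\sigma_+$ and $\sigma_-$ have no common zero. Apply Lemma~\ref{lem:twist} to each special index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $s_a\le t_a\le2$, Lemmas~\ref{lem:easy}--\ref{lem:ranktwo} cover every polygon. The product of the diffeomorphisms that they provide with that of Lemma~\ref{lem:base} is a $T_H$-equivariant diffeomorphism $\cZ\to\cZ'$. It descends to a diffeomorphism $X\to X'$. Being covered by an isomorphism of principal $T_H$-bundles, this diffeomorphism induces the given identification on $H^2$. Both cohomology rings are generated by $H^2$, so it induces the given ring isomorphism.
\end{proof}

\section{Examples}\label{sec:examples}

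The first example shows why the special indices need separate treatment. The second concerns the Fano assumption.

\subsection{Automorphisms that move the base}
Let $n\ge4$. Take the pentagon with vertices
\[
v_1=e_1,\quad v_2=e_1+e_2,\quad v_3=e_2,\quad v_4=-e_1,\quad v_5=-e_2 .
\]
Complete $e_1,e_2$ to a basis of $\Z^n$ by vectors $p_1,\dots,p_{n-2}$, and put $q_c=r_c-p_c$, where
\[
r_1=e_2,\qquad r_2=e_1,\qquad r_c=p_{c-1}\quad(c\ge3).
\]
The join of the pentagon and the pairs $\{p_c,q_c\}$ defines a bundle $X$ of del Pezzo surfaces of degree $7$ over a Bott manifold. It is Fano, because all primitive relations have the form (R2). Writing $D_i=D_{v_i}$, we obtain from~\eqref{eq:Theta}
\[
y_1=D_5-D_2-D_3,\qquad y_2=D_4-D_1-D_2 .
\]
The index $1$ is special, and $D_1,\dots,D_5,y_3,\dots,y_{n-2}$ is a basis of $H$.

Change the sign of $D_5$ and fix the other basis elements. This preserves the ideal of the pentagon and fixes $f_c$ for $c\ge2$. It also fixes $f_1=y_1^2$ modulo that ideal, which contains $D_2D_5$ and $D_3D_5$. So it defines an automorphism of $H^*(X)$, sending $y_1$ to $y_1-2D_5$. The latter class restricts to $-2\overline D_5$ on the surface. Hence it does not come from the base, and it is not of the form $\pm D_v$. The automorphism is thus induced neither by a bundle map nor by a signed fan equivalence in the sense of~\cite{HT26}. By Theorem~\ref{thm:main}, it is induced by a diffeomorphism.

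\subsection{Flag fans that are not Fano}
For $n=4$, the moment polytope of the preceding example is combinatorially the product of a pentagon and a square. The two projective toric fourfolds obtained in~\cite[\S7.1]{FGIL26} have polytopes of the same combinatorial type. Their cohomology rings are quadratic and isomorphic, but the manifolds are not homotopy equivalent. So already for this polytope, Theorem~\ref{thm:main} does not extend to all projective toric manifolds.

\end{document}
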